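\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Sharp Vanishing Rate for Complex Ginzburg--Landau Operators]{Sharp Vanishing Rate in Strong Unique Continuation for Complex Ginzburg--Landau Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how fast a solution of a parabolic equation with complex diffusion coefficient $\beta$ and bounded lower-order terms can vanish at one point of a time slice. With $\theta=|\arg\beta|<\pi/2$, the critical exponent is $\sigma_*=4\theta/(\pi-2\theta)$ in every dimension. A solution that vanishes like $\exp(-|x|^{-\sigma})$ with $\sigma>\sigma_*$ vanishes near that point on the slice. This follows from a two-ball one-cylinder inequality, which we prove for variable coefficients by a Carleman estimate whose weight is built from a complex eikonal equation. For every $0<\sigma<\sigma_*$, the same eikonal equation produces a counterexample with a smooth potential. In particular, strong unique continuation fails for every non-real $\beta$, already in one space dimension.
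\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The complex Ginzburg--Landau equation
\[
\p_tu=\beta\Delta u+u-(1+i\zeta)|u|^2u,\qquad \Re\beta>0,\quad \zeta\in\R,
\]
describes slow modulations of an oscillating medium \cite{AK}. The real part of $\beta$ measures diffusion and its imaginary part measures dispersion. The Landau--Lifshitz--Gilbert equation has the same principal part in a stereographic coordinate. In both models, the difference of two smooth solutions locally satisfies $|\p_tu-\beta\Delta u|\le M(|u|+|\nabla u|)$. We ask how fast such a function can vanish at a point, at a single instant, without vanishing near that point at that instant.

We allow variable coefficients. Let $Q:=B_1\times(-1,0)\subset\R^n\times\R$, and consider complex-valued solutions of
\begin{equation}\label{eq:ineq}
|P_Au|\le M\bigl(|u|+|\nabla u|\bigr),\qquad P_A:=\p_t-\sum_{j,l=1}^nA_{jl}(x,t)\p_j\p_l ,
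\end{equation}
where $A$ is a complex symmetric matrix satisfying
\begin{equation}\label{eq:lip}
|A(x,t)-A(x',t')|\le M\bigl(|x-x'|+|t-t'|^{1/2}\bigr).
\end{equation}

\subsection{Literature review}

When $A$ is real and uniformly elliptic, $u(\cdot,0)$ has no zero of infinite order unless it vanishes identically. This is the space-like strong unique continuation property. For time-independent coefficients it goes back to Landis and Oleinik \cite{LO} and Lin \cite{Lin}. Time-dependent coefficients are treated in \cite{Poon,Chen,EF,Fer,AV}, and \cite{KT,ABG} contain later developments. Under \eqref{eq:lip}, Escauriaza, Fern\'andez and Vessella \cite{EFV} proved a two-ball one-cylinder inequality of the form
\begin{equation}\label{eq:EFV}
\|u(\cdot,0)\|_{L^2(B_{1/4})}\le C\|u(\cdot,0)\|_{L^2(B_r)}^{\vartheta(r)}\|u\|_{L^2(Q)}^{1-\vartheta(r)},\qquad \vartheta(r)=\frac1{1+C\log(1/r)} .
\end{equation}
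All of these results concern a real principal part.

For a complex principal part, Carleman estimates with observation over a time interval were obtained by Fu \cite{Fu} and by Rosier and Zhang \cite{RZ}. Duan, Liu and Zhang \cite{DLZ} recently studied quantitative unique continuation for this operator by logarithmic convexity. We claim no novelty for H\"older estimates from a ball of fixed size. Our concern is the limit $r\to0$.

In the elliptic theory, Alinhac \cite{Al} showed that strong uniqueness can fail for complex coefficients. Positive results under Gevrey assumptions are due to Lerner \cite{Ler} and to Colombini, Grammatico and Tataru \cite{CGT}; see \cite{IK} for higher-order parabolic equations with Gevrey coefficients. We are not aware of earlier work that decides whether strong unique continuation holds for $\p_t-\beta\Delta$ with non-real $\beta$ and a bounded or smooth time-dependent potential, or that identifies the critical vanishing rate.

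\subsection{Main Results}

For $\Re\beta>0$ we define
\begin{equation}\label{eq:sigma}
\theta:=|\arg\beta|\in[0,\pi/2),\qquad \sigma_*(\beta):=\frac{4\theta}{\pi-2\theta}.
\end{equation}
For example, $\sigma_*(1+i)=2$. The exponent tends to $0$ in the heat limit and to $\infty$ in the Schr\"odinger limit.

\begin{theorem}[\bf Two-ball one-cylinder inequality]\label{thm:main}
Let $n\ge1$, $M>0$, $\Re\beta>0$ and $\sigma>\sigma_*(\beta)$, and let $G$ be a real symmetric positive definite matrix. There are $\varepsilon,\rho,c\in(0,1)$ and $C>0$, depending only on these data, with the following property. If $A$ satisfies \eqref{eq:lip} and $|A(0,0)-\beta G|\le\varepsilon$, then every $u\in W^{2,1}_2(Q)$ satisfying \eqref{eq:ineq} in $Q$ obeys
\begin{equation}\label{eq:main}
\|u(\cdot,0)\|_{L^2(B_\rho)}\le C\,\|u(\cdot,0)\|_{L^2(B_r)}^{\,cr^\sigma}\,\|u\|_{L^2(Q)}^{\,1-cr^\sigma},\qquad 0<r\le\rho .
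\end{equation}
In particular, either $u(\cdot,0)=0$ in $B_\rho$, or there is $C_u>0$ such that $\|u(\cdot,0)\|_{L^2(B_r)}\ge\exp(-C_ur^{-\sigma})$ for $0<r\le\rho$.
\end{theorem}

\begin{theorem}[\bf Flat solutions below the critical exponent]\label{thm:example}
Let $\Re\beta>0$, $\beta\notin\R$ and $0<\sigma<\sigma_*(\beta)$. There exist $V\in C_c^\infty(\R^2;\C)$ and $u\in C^\infty(\R^2;\C)$ such that
\[
\p_tu=\beta\,\p_x^2u+Vu\qquad\text{in }\R^2 .
\]
In the half-plane $\{t\le0\}$, the function $u$ equals $1$ outside a compact set and vanishes only at the origin. All derivatives of $u$ vanish at the origin, and for some $c_0>0$,
\begin{equation}\label{eq:rate}
\log|u(x,0)|=-c_0|x|^{-\sigma}+O(1)\qquad\text{as }x\to0 .
\end{equation}
\end{theorem}

The function $u(x_1,t)$ gives an example in every dimension. Hence, for non-real $\beta$, the inequality \eqref{eq:EFV} is false, and so is \eqref{eq:main} for every $\sigma<\sigma_*(\beta)$. We do not decide the borderline case $\sigma=\sigma_*(\beta)$. Theorem \ref{thm:main} has the following two consequences. All four results are proved in Section \ref{sec:proofs}.

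\begin{corollary}[\bf Unique continuation from a point]\label{cor:ucp}
Let $\Omega\subset\R^n$ be open and connected, and let \eqref{eq:ineq} and \eqref{eq:lip} hold in $\Omega\times(-1,0)$ with $u\in W^{2,1}_2$. Suppose that $A(x,0)=\beta(x)G(x)$ for each $x\in\Omega$, with $\Re\beta(x)>0$ and $G(x)$ real and positive definite. If $x_0\in\Omega$, $\sigma>\sigma_*(\beta(x_0))$ and
\begin{equation}\label{eq:flat}
\|u(\cdot,0)\|_{L^2(B_r(x_0))}\le\exp(-r^{-\sigma})\qquad\text{along a sequence }r\to0,
\end{equation}
then $u(\cdot,0)=0$ in $\Omega$.
\end{corollary}

\begin{corollary}[\bf Landau--Lifshitz--Gilbert equation]\label{cor:llg}
Let $\Omega$ be as above, $a>0$ and $b\in\R$. Let $\mathbf m,\widetilde{\mathbf m}\in C^2(\Omega\times(-1,0];\mathbb S^2)$ solve
\[
\p_t\mathbf m=b\,\mathbf m\times(\Delta\mathbf m+\mathbf B)-a\,\mathbf m\times\bigl(\mathbf m\times(\Delta\mathbf m+\mathbf B)\bigr)
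\]
with the same bounded field $\mathbf B(x,t)$. If $u=\mathbf m-\widetilde{\mathbf m}$ satisfies \eqref{eq:flat} for some $x_0\in\Omega$ and $\sigma>\sigma_*(a+ib)$, then $\mathbf m(\cdot,0)=\widetilde{\mathbf m}(\cdot,0)$ in $\Omega$.
\end{corollary}

Both theorems rest on solutions of $\p_t\Phi=\beta(\p_x\Phi)^2$ of the form
\[
\Phi=-|t|^{-\mu}F\bigl(x/|t|^{(1-\mu)/2}\bigr).
\]
At infinity, the profiles that we use either grow quadratically or decay like a power. Among the profiles with $\Re F'(0)=0$, the change between these behaviours occurs at $\mu=2\theta/\pi$, which corresponds to $\sigma_*$.

For $\mu>2\theta/\pi$ we turn a profile into a Carleman weight. We split the conjugated operator into its symmetric and skew-symmetric parts, as is done for complex principal parts in \cite{EKPV,JT}, and we shift the singular time of the weight as in \cite{EFV}. The first difficulty is that dispersion adds to the commutator a term that is odd in the frequency. With the usual Gaussian weight this term is dominated only for $\mu>\sin\theta$, which is not sharp. The second difficulty is that the profile is one-dimensional, whereas the commutator must be positive in all directions. The monotone quantity of Lemma \ref{lem:mono} provides this positivity, and it is the reason why $\sigma_*$ does not depend on $n$.

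For $\mu<2\theta/\pi$ a profile is the phase of an approximate solution on slightly more than the quadrant $\{x\ge0,\ t\le0\}$. We glue this solution to its mirror image, cutting off each one where the other is exponentially larger. This way of gluing is classical in non-uniqueness constructions; see \cite{Ho75,Al}.

\subsection{Notation and organisation}

We write $B_r(x_0)$ for a ball in $\R^n$ and $B_r:=B_r(0)$. The space $W^{2,1}_2$ consists of the functions with $u,\nabla u,\nabla^2u,\p_tu\in L^2$. The dot product is bilinear, while $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\R^n;\C)$. Positive constants $c,C$ may change from line to line.

After conjugating the equation and rescaling time, we may and do assume that
\begin{equation}\label{eq:norm}
\beta^{-1}=1+i\tan\theta,\quad\text{that is,}\quad \beta=a+ib,\quad a=\cos^2\theta,\quad b=-\sin\theta\cos\theta .
\end{equation}
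To $\sigma>0$ we attach
\[
\mu:=\frac{\sigma}{2+\sigma},\qquad \nu:=\frac{1-\mu}2,\qquad \nu':=1-\nu,\qquad \gamma:=\nu\nu' .
\]
Then $\mu=\nu'-\nu$ and $\sigma=\mu/\nu$. The numbers $\sigma-\sigma_*$ and $\mu-2\theta/\pi$ have the same sign.

Section \ref{sec:profile} studies the profiles. Section \ref{sec:carleman} contains the weight and the Carleman estimate. Section \ref{sec:wkb} constructs the approximate solution, and Section \ref{sec:proofs} proves the main results. One computation is placed in Appendix \ref{app}.

\section{Self-similar solutions of the eikonal equation}\label{sec:profile}

The profiles are obtained from the initial value problem
\begin{equation}\label{eq:ode}
z'=-\mu+\frac{\gamma r}{z},\qquad z(0)=e^{i\alpha},\qquad 0<\alpha<\frac\pi2 .
\end{equation}
Indeed, for any $\beta\ne0$, direct differentiation shows that
\begin{equation}\label{eq:F}
F:=\frac{\nu^2r^2-z^2}{4\mu\beta}\quad\text{satisfies}\quad F'=\frac{z-\nu r}{2\beta},\qquad \mu F+\nu rF'+\beta(F')^2=0 .
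\end{equation}
With $z=X+iY$, the equation \eqref{eq:ode} reads
\begin{equation}\label{eq:XY}
X'=-\mu+\frac{\gamma rX}{|z|^2},\qquad Y'=-\frac{\gamma rY}{|z|^2}.
\end{equation}
Thus $Y>0$ as long as the solution exists, and $Y'<0$ for $r>0$. We set
\[
z_1:=z-\nu r,\qquad z_2:=z+\nu'r,\qquad \alpha_j:=\arg z_j\in(0,\pi).
\]

\begin{lemma}[\bf Behaviour at infinity]\label{lem:ode}
If $\alpha\ne\nu\pi$, the solution of \eqref{eq:ode} exists on a neighbourhood of $[0,\infty)$, and
\begin{equation}\label{eq:integral}
|z_1|^\nu|z_2|^{\nu'}=1,\qquad \nu\alpha_1+\nu'\alpha_2=\alpha .
\end{equation}
As $r\to\infty$, we have $z_2\to0$ if $\alpha>\nu\pi$, and $z_1\to0$ if $\alpha<\nu\pi$.
\end{lemma}

\begin{proof}
From \eqref{eq:ode} we get $z_1'=-\nu'z_1/z$ and $z_2'=\nu z_2/z$. Hence $\nu\log z_1+\nu'\log z_2$ is constant, which is \eqref{eq:integral}. For $r\ge0$ we have $z_2=z_1+r$, so $\alpha_2\le\alpha\le\alpha_1$.

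If $\alpha>\nu\pi$, then $0<(\alpha-\nu\pi)/\nu'\le\alpha_2\le\alpha$. Since $\sin\alpha_2$ is bounded below, $|z_2|\le CY\le C$ and $|z|=|z_2-\nu'r|\ge cr$. The solution therefore neither blows up nor approaches $0$ at a finite $r$. Moreover $|z_1|\to\infty$, and \eqref{eq:integral} gives $z_2\to0$.

If $\alpha<\nu\pi$, then $\alpha\le\alpha_1\le\alpha/\nu<\pi$. The same argument applies with $z_1$ and $z_2$ exchanged.
\end{proof}

The next inequality will control the non-radial directions in the Carleman estimate.

\begin{lemma}[\bf A monotone quantity]\label{lem:mono}
If $\alpha>\nu\pi$, then $X-Y\cot\alpha-rX'\ge0$ on $[0,\infty)$.
\end{lemma}

\begin{proof}
The function $E:=(X-Y\cot\alpha-rX')/Y$ vanishes at $r=0$. Appendix \ref{app} shows that
\begin{equation}\label{eq:Eprime}
E'=\frac{2\gamma r^2Y}{|z|^6}\bigl(\nu'^2|z_1|^2-\nu^2|z_2|^2\bigr).
\end{equation}
By \eqref{eq:integral}, $\frac\pi2>\alpha_2>\frac{\nu}{\nu'}(\pi-\alpha_1)$. As $\nu<\nu'$, concavity of the sine on $[0,\pi]$ gives
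\[
\sin\alpha_2>\sin\Bigl(\frac\nu{\nu'}(\pi-\alpha_1)\Bigr)\ge\frac\nu{\nu'}\sin\alpha_1 .
\]
Since $|z_j|=Y/\sin\alpha_j$, this says that $\nu'|z_1|>\nu|z_2|$. Hence $E'\ge0$.
\end{proof}

\section{The Carleman estimate for equations with complex principal part}\label{sec:carleman}

In this section $2\theta/\pi<\mu<1$, and constants depend only on $n$, $\theta$ and $\mu$. We first construct the weight, then treat constant matrices close to $\beta I$, and finally pass to variable coefficients.

\subsection{Construction of the weight}

For $f\in C^2(\R^n;\R)$ and $y,\eta\in\R^n$, define
\begin{align*}
h=h[f]&:=\mu f+\nu y\cdot\nabla f+|\nabla f|^2,\\
q[f](y,\eta)&:=(1+\mu)h+(\nu y+2\nabla f)\cdot\nabla h+4\sin\theta\;\eta\cdot\nabla h+4\nabla^2f\,\eta\cdot\eta .
\end{align*}
We call $f$ \emph{pseudoconvex at $y$} if $q[f](y,\eta)>0$ whenever $|\eta|^2=h[f](y)$. The condition is empty where $h[f]<0$.

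\begin{lemma}[\bf Carleman weight]\label{lem:weight}
There are $f,m\in C^\infty(\R^n;\R)$ and constants $R\ge1$, $M_0>0$, $c>0$ such that $f(0)>0$ and
\begin{equation}\label{eq:pos}
q[f](y,\eta)+m(y)\bigl(|\eta|^2-h[f](y)\bigr)\ge c\bigl(1+|y|^2+|\eta|^2\bigr)\qquad\text{for all }y,\eta\in\R^n.
\end{equation}
For $|y|\ge R$, the function $m$ is constant, $f=-|y|^2/8-M_0$, and $h[f]=-|y|^2/16-\mu M_0$.
\end{lemma}

\begin{proof}
\noindent\textbf{Step 1. The eikonal weight:}
Choose $\theta'\in(\theta,\mu\pi/2)$ and put
\[
T:=\tan\theta',\qquad \kappa:=\frac{\sin\theta}{\sin\theta'}\in[0,1),\qquad \alpha:=\frac\pi2-\theta'>\nu\pi .
\]
Let $z$ solve \eqref{eq:ode}, and let $F$ be given by \eqref{eq:F} with $1+iT$ in place of $\beta^{-1}$. Set $f_0(y):=\Re F(r)$, where $r=|y|$. With $\omega:=\nu r+2f_0'$, the formulas \eqref{eq:F} give
\[
\omega=X-TY,\qquad h_0:=h[f_0]=\mu f_0+\frac{\omega^2-\nu^2r^2}4=\frac{Y^2}{4\cos^2\theta'} .
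\]
In particular $\omega(0)=0$ and $\omega'(0)=-\mu$. Hence $f_0\in C^2(\R^n)\cap C^\infty(\R^n\setminus\{0\})$, and
\begin{equation}\label{eq:origin}
\mu f_0(0)=h_0(0)=\tfrac14,\qquad \nabla f_0(0)=0,\qquad 4\nabla^2f_0(0)=-(1+\mu)I .
\end{equation}

Let $r>0$, let $e$ be a unit vector, and write $e_r:=e\cdot y/r$. We have
\[
h_0'=\frac{2h_0Y'}{Y},\qquad 2\nabla^2f_0\,e\cdot e=e_r^2\,\omega'+(1-e_r^2)\frac\omega r-\nu .
\]
Consequently,
\[
\frac{q[f_0](y,\sqrt{h_0}\,e)}{2h_0}=\mu+\frac{\omega Y'}Y+\omega'+2\kappa TY'e_r+(1-e_r^2)\Bigl(\frac\omega r-\omega'\Bigr).
\]
By \eqref{eq:XY}, $X'+XY'/Y=-\mu$, so the first three terms add up to $-2TY'$. Using $\omega'=X'-TY'$ in the last term, we obtain
\begin{equation}\label{eq:key}
\frac{q[f_0](y,\sqrt{h_0}\,e)}{2h_0}=T|Y'|\bigl(1+e_r^2-2\kappa e_r\bigr)+(1-e_r^2)\,\frac{\omega-rX'}r .
\end{equation}
The first term is positive because $\kappa<1$. The second is non-negative by Lemma \ref{lem:mono}, since $T=\cot\alpha$. Thus $f_0$ is pseudoconvex at every $y\ne0$. At $y=0$, \eqref{eq:origin} gives $q[f_0](0,\sqrt{h_0}\,e)=0$.

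By Lemma \ref{lem:ode}, $h_0$ decreases to $0$ as $r\to\infty$, while $z/r$ and $z'$ tend to $-\nu'$. Hence $\nabla^2f_0\to-\frac12I$. As $\mu<1$, there is $R_0\ge1$ such that
\begin{equation}\label{eq:far}
1+\mu+4\nabla^2f_0\,e\cdot e\le0\qquad\text{for }|y|\ge R_0,\ |e|=1 .
\end{equation}

\smallskip\noindent\textbf{Step 2. Strict positivity at the origin:}
Take $\chi\in C_c^\infty(B_1)$ equal to $1$ near $0$, and set
\[
f_\epsilon:=f_0+\epsilon\bigl(\chi|y|^2-1\bigr),\qquad h_\epsilon:=h[f_\epsilon].
\]
For small $\epsilon\ge0$ we have $f_\epsilon(0)>0$, and $h_\epsilon\ge c$ on $\overline{B_{R_0}}$. On this ball, the function $q[f_\epsilon](y,\sqrt{h_\epsilon}\,e)$ and its $\epsilon$-derivative are therefore continuous in $(\epsilon,y,e)$. By \eqref{eq:origin}, its value at $y=0$ is $8\epsilon(\frac14-\mu\epsilon)$. It is thus strictly increasing in $\epsilon$ when $\epsilon$ and $|y|$ are small. Together with Step 1 and compactness, this shows that $f_\epsilon$ is pseudoconvex on $\overline{B_{R_0}}$ for a small $\epsilon\in(0,1)$, which we now fix.

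For $|y|\ge R_0$ we have $h_\epsilon=h_0-\mu\epsilon$. Where this is non-negative, \eqref{eq:far} and $h_0'<0$ give
\begin{align*}
q[f_\epsilon](y,\sqrt{h_\epsilon}\,e)&=h_\epsilon\bigl(1+\mu+4\nabla^2f_0\,e\cdot e\bigr)+\omega h_0'+4\sin\theta\sqrt{h_\epsilon}\,h_0'e_r\\
&\ge h_0\bigl(1+\mu+4\nabla^2f_0\,e\cdot e\bigr)+\omega h_0'+4\sin\theta\sqrt{h_0}\,h_0'|e_r| .
\end{align*}
The last line is one of the two positive numbers $q[f_0](y,\pm\sqrt{h_0}\,e)$. Hence $f_\epsilon$ is pseudoconvex everywhere. Also, $h_\epsilon\le-\mu\epsilon/2$ outside some ball $B_{R_1}$.

\smallskip\noindent\textbf{Step 3. Gaussian tail:}
Let $f_\infty:=-|y|^2/8-M_0$, with $M_0\ge1$ so large that $f_\infty\le f_\epsilon-1$ on $B_{R_1+1}$. Then $h[f_\infty]=-|y|^2/16-\mu M_0$. Take a smooth convex function $\Theta$ with $\Theta(s)=\max(s,0)$ for $|s|\ge\epsilon/4$, and define
\[
f:=f_\infty+\Theta(f_\epsilon-f_\infty).
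\]
Then $f=f_\epsilon$ on $B_{R_1+1}$. Since $f_\epsilon\sim-|y|^2/4$, we have $f=f_\infty$ for large $|y|$.

With $\varpi:=\Theta'(f_\epsilon-f_\infty)\in[0,1]$, we have $\nabla f=\varpi\nabla f_\epsilon+(1-\varpi)\nabla f_\infty$. Moreover $\Theta(s)-s\Theta'(s)\le\Theta(0)\le\epsilon/4$. By convexity of $|\cdot|^2$,
\[
h[f]\le\varpi h_\epsilon+(1-\varpi)h[f_\infty]+\mu\epsilon/4<0\qquad\text{for }|y|\ge R_1 .
\]
So $f$ is pseudoconvex everywhere. A $C^2$-small modification near $0$ makes $f$ smooth, and it preserves both pseudoconvexity and $f(0)>0$.

\smallskip\noindent\textbf{Step 4. The multiplier:}
We use Finsler's lemma \cite{Fin}: if $q_1,q_2$ are real quadratic forms on a finite-dimensional space and $q_1>0$ on the non-zero null vectors of $q_2$, then $q_1+mq_2$ is positive definite for some $m\in\R$. For fixed $y$, pseudoconvexity is this hypothesis for the forms $s^2q[f](y,\eta/s)$ and $|\eta|^2-h[f](y)s^2$ in $(s,\eta)\in\R^{1+n}$. Thus \eqref{eq:pos} holds near each $y$ with a constant $m$.

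For large $|y|$ we have $|q[f]|\le C(1+|y|^2+|\eta|^2)\le C'(|\eta|^2-h[f])$, so one large constant $m$ works there. Since the left-hand side of \eqref{eq:pos} is affine in $m$, a finite partition of unity completes the proof.
\end{proof}

Given parameters $K,\delta>0$, we define for $t\le0$
\begin{equation}\label{eq:param}
\begin{gathered}
\tau:=\delta-t,\qquad k:=K\tau^{-\mu},\qquad \ell:=\sqrt{k\tau},\qquad \lambda:=\sqrt{k/\tau},\\
y:=x/\ell,\qquad \varphi:=kf(y),\qquad \Lambda:=\lambda\sqrt{1+|y|^2}.
\end{gathered}
\end{equation}
The Carleman estimate involves the two quantities
\[
\mathcal I(w):=\sum_{j=0}^2\int_Q\tau^{-1}\Lambda^{2-2j}e^{2\varphi}|\nabla^jw|^2,\qquad
\mathcal B(w):=\Bigl[\lambda^2\int_{B_{R\ell}}e^{2\varphi}|w|^2\,dx\Bigr]_{t=0}.
\]
Below, $w\in W^{2,1}_2(Q)$ has compact support in $B_1\times(-1,0]$ and is extended by zero. No constant depends on $K$ or $\delta$.

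\subsection{Constant coefficients}

\begin{lemma}[\bf Carleman estimate for constant matrices]\label{lem:const}
There are $\varepsilon_1>0$, $k_1\ge1$ and $C>0$ such that, if $A$ is constant, $|A-\beta I|\le\varepsilon_1$, and $k\ge k_1$ on $\operatorname{supp}w$, then
\begin{equation}\label{eq:carleman}
\mathcal I(w)\le C\int_Qe^{2\varphi}|P_Aw|^2+C\,\mathcal B(w).
\end{equation}
\end{lemma}

\begin{proof}
By density we may take $w$ smooth. We write $\operatorname{Op}$ for Weyl quantisation in $x$ and $D:=-i\nabla$; see \cite[Section 18.5]{Ho}. Only differential operators occur. For a real symbol $g=g_2(x)\xi\cdot\xi+g_1(x)\cdot\xi+g_0(x)$ with $g_2$ symmetric, integration by parts gives
\begin{equation}\label{eq:form}
\langle\operatorname{Op}(g)v,v\rangle=\int g_2Dv\cdot\overline{Dv}+\Re(\bar v\,g_1\cdot Dv)+g_0|v|^2-\frac14\sum_{j,l}(\p_j\p_lg_2^{jl})|v|^2 .
\end{equation}
If $g\ge b_1|\xi|^2+b_0$ for all real $\xi$ at a point $x$, then the first three terms of the integrand add up to at least $b_1|\nabla v|^2+b_0|v|^2$ there.

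\smallskip\noindent\textbf{Step 1. Conjugation and splitting:}
Put $v:=e^{\varphi/\beta}w$. By \eqref{eq:norm}, $|v|=e^\varphi|w|$. We have $e^{\varphi/\beta}P_Aw=\p_tv+\operatorname{Op}(p)v$, where
\[
p=p_1+ip_2:=A\Bigl(\xi+\frac{i\nabla\varphi}\beta\Bigr)\cdot\Bigl(\xi+\frac{i\nabla\varphi}\beta\Bigr)-\frac{\p_t\varphi}\beta
\]
and $p_1,p_2$ are real. Let $\mathcal S:=\operatorname{Op}(p_1)$ and $\mathcal K:=\p_t+i\operatorname{Op}(p_2)$. The symbols are quadratic in $\xi$ with constant leading coefficients. Therefore $i[\operatorname{Op}(p_1),\operatorname{Op}(p_2)]=\operatorname{Op}(\{p_1,p_2\})$ exactly, where $\{p_1,p_2\}=\nabla_\xi p_1\cdot\nabla_xp_2-\nabla_xp_1\cdot\nabla_\xi p_2$. Define
\[
g:=-\p_tp_1+\{p_1,p_2\}+\tau^{-1}m(y)\,p_1 .
\]
The symmetrised product of $\mathcal S$ and $\tau^{-1}m$ differs from $\operatorname{Op}(\tau^{-1}mp_1)$ by a function of size $O(\tau^{-1}\ell^{-2})=O(\tau^{-2})$. Also,
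\[
\tfrac12\|\mathcal Sv\|^2\ge\Re\langle\mathcal Sv,\tau^{-1}mv\rangle-C\tau^{-2}\|v\|^2 .
\]
Expanding $\|\mathcal Sv+\mathcal Kv\|^2$ and dropping $\|\mathcal Kv\|^2$, we obtain at each time
\begin{equation}\label{eq:split}
\|e^\varphi P_Aw\|^2\ge\frac12\|\mathcal Sv\|^2+\frac d{dt}\langle\mathcal Sv,v\rangle+\langle\operatorname{Op}(g)v,v\rangle-C\tau^{-2}\|v\|^2 .
\end{equation}

\smallskip\noindent\textbf{Step 2. Positivity of $g$:}
Let $H:=\p_t\varphi+|\nabla\varphi|^2$ and $h=h[f]$. From \eqref{eq:param},
\begin{gather*}
\nabla\varphi=\lambda\nabla f,\qquad\nabla^2\varphi=\tau^{-1}\nabla^2f,\qquad H=\lambda^2h,\\
\nabla H=\tau^{-1}\lambda\nabla h,\qquad \p_tH=\tau^{-1}\lambda^2\bigl[(1+\mu)h+\nu y\cdot\nabla h\bigr].
\end{gather*}
Suppose first that $A=\beta I$. Then $p_1=a|\xi|^2-H$ and $p_2=b|\xi|^2+2\nabla\varphi\cdot\xi+\frac baH$, so
\[
g=\p_tH+2\nabla\varphi\cdot\nabla H+4b\,\xi\cdot\nabla H+4a\nabla^2\varphi\,\xi\cdot\xi+\tau^{-1}m\,(a|\xi|^2-H).
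\]
With $\xi=-\lambda\eta/\cos\theta$, this is $\tau^{-1}\lambda^2$ times the left-hand side of \eqref{eq:pos}. Hence
\begin{equation}\label{eq:gpos}
g\ge c\,\tau^{-1}\Xi^2,\qquad \Xi^2:=|\xi|^2+\Lambda^2 .
\end{equation}
For general $A$ near $\beta I$, the formulas above and $|\p_t\nabla\varphi|\le C\tau^{-1}\Lambda$ give
\[
|p|+\tau|\p_tp|\le C\Xi^2,\qquad |\nabla_\xi p|+\tau|\nabla_xp|\le C\Xi .
\]
The difference between $p$ and its value for $A=\beta I$ satisfies the same bounds with an additional factor $\varepsilon_1$. Thus $g$ changes by at most $C\varepsilon_1\tau^{-1}\Xi^2$, and \eqref{eq:gpos} persists for small $\varepsilon_1$.

The coefficients of $g$ of degree two in $\xi$ are linear combinations of $\tau^{-1}m$ and the entries of $\nabla^2\varphi$, with bounded constant factors. Their second derivatives are $O(\tau^{-2})$. Since $\tau^{-1}\Lambda^2\ge k\tau^{-2}$, all terms $C\tau^{-2}\|v\|^2$ are absorbed when $k_1$ is large. By \eqref{eq:form}, \eqref{eq:split} and \eqref{eq:gpos},
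\begin{equation}\label{eq:pointwise}
\|e^\varphi P_Aw\|^2\ge\frac d{dt}\langle\mathcal Sv,v\rangle+\frac12\|\mathcal Sv\|^2+\frac c\tau\bigl(\|\nabla v\|^2+\|\Lambda v\|^2\bigr).
\end{equation}

\smallskip\noindent\textbf{Step 3. Second derivatives and the boundary term:}
The principal part of $\mathcal S$ has the constant positive definite matrix $\Re A$. Its lower-order terms are bounded by $C(\Lambda|\nabla v|+\Lambda^2|v|)$. As $\ell^{-1}\le\Lambda$, we also have $|\nabla^j\Lambda^{-1}|\le C\Lambda^{j-1}$ for $j\le2$. The $L^2$ elliptic estimate for $\Lambda^{-1}v$ therefore gives
\[
\|\Lambda^{-1}\nabla^2v\|\le C\bigl(\|\Lambda^{-1}\mathcal Sv\|+\|\nabla v\|+\|\Lambda v\|\bigr).
\]
Here $\tau^{-1}\Lambda^{-2}\le1$. Moreover $e^\varphi|\nabla^jw|\le C\sum_{l\le j}\Lambda^{j-l}|\nabla^lv|$ for $j\le2$. Hence the time integral of the last two terms of \eqref{eq:pointwise} is at least $c\,\mathcal I(w)$.

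Finally, $-h\ge c(1+|y|^2)$ for $|y|\ge R$. For small $\varepsilon_1$ it follows that
\[
p_1\ge a|\xi|^2-\lambda^2h-C\varepsilon_1\Xi^2\ge-C\lambda^2\mathbf 1_{\{|y|\le R\}} .
\]
By \eqref{eq:form}, $\langle\mathcal Sv,v\rangle\ge-C\mathcal B(w)$ at $t=0$. Integrating \eqref{eq:pointwise} in time proves \eqref{eq:carleman}.
\end{proof}

\subsection{Variable coefficients}

We now freeze the coefficients on boxes adapted to the weight.

\begin{proposition}[\bf Carleman estimate for variable matrices]\label{prop:carleman}
There are $\varepsilon_0\in(0,a/2)$, $k_0\ge1$ and $C>0$ with the following property. Suppose that $|A-\beta I|\le\varepsilon_0$ in $Q$ and that \eqref{eq:lip} holds with $M\le\varepsilon_0$. If $k\ge k_0$ and $\ell\le1$ on $\operatorname{supp}w$, then \eqref{eq:carleman} holds.
\end{proposition}

\begin{proof}
Let $L\ge1$. To each $(x,t)\in\operatorname{supp}w$ we attach the box
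\[
|x'-x|\le L\sqrt\tau,\qquad |t'-t|\le L\sqrt\tau/\Lambda .
\]
These radii are at most $Lk^{-1/2}\ell$ and $Lk^{-1/2}\tau$, and $\tau\Lambda=(\ell^2+|x|^2)^{1/2}$. If $k_0\ge10^4L^2$, then $\tau$ and $\Lambda$ vary by at most a factor $2$ on each box. The covering argument for slowly varying metrics \cite[Section 1.4]{Ho} gives a partition of unity $(\chi_i)$ near $\operatorname{supp}w$, with each $\chi_i$ supported in one such box, such that
\[
|\nabla^j\chi_i|\le C(L\sqrt\tau)^{-j}\quad(j\le2),\qquad |\p_t\chi_i|\le C\Lambda(L\sqrt\tau)^{-1}.
\]
Both $C$ and the number of overlapping supports are bounded independently of $L$.

Let $A_i$ be the value of $A$ at a point of $\operatorname{supp}(\chi_iw)$. Since $\Lambda^{-1}\le\sqrt\tau$, condition \eqref{eq:lip} gives $|A-A_i|\le C\varepsilon_0L\sqrt\tau$ on this set. Using also $\tau\Lambda\le2$, we get there
\[
|P_{A_i}(\chi_iw)|\le C|P_Aw|+\frac{C}{\sqrt\tau}\Bigl(\varepsilon_0L\,\Lambda^{-1}|\nabla^2w|+L^{-1}|\nabla w|+L^{-1}\Lambda|w|\Bigr).
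\]
For $\varepsilon_0\le\varepsilon_1$ and $k_0\ge k_1$, Lemma \ref{lem:const} applies to each $\chi_iw$. Summing over $i$ yields
\[
\mathcal I(w)\le C\sum_i\mathcal I(\chi_iw)\le C\int_Qe^{2\varphi}|P_Aw|^2+C\mathcal B(w)+C\bigl(\varepsilon_0^2L^2+L^{-2}\bigr)\mathcal I(w).
\]
We absorb the last term by choosing first $L$ large and then $\varepsilon_0$ small.
\end{proof}

\section{Construction of a flat approximate solution}\label{sec:wkb}

In this section $n=1$, $0<\mu<2\theta/\pi$ and $P:=\p_t-\beta\p_x^2$. We now write $\tau:=-t$ and $y:=x/\tau^\nu$. On the punctured half-plane $\{t\le0\}\setminus\{(0,0)\}$ we use the smooth polar coordinates
\[
(x,t)=(\varrho\cos s,\,-\varrho^{1/\nu}\sin s),\qquad \varrho>0,\quad 0\le s\le\pi .
\]
A function has \emph{degree $d$} if it is $\varrho^d$ times a smooth function of $s$. The operators $\p_x$ and $\p_t$ lower the degree by $1$ and $1/\nu=2+\sigma$, respectively.

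A smooth function is \emph{tame} if it and each of its derivatives are $O(\varrho^{-N})$ as $\varrho\to0$, with $N$ depending on the derivative. It is \emph{flat} if it and each of its derivatives are $O(\varrho^N)$ for every $N$. The product of a tame function and a flat function is flat.

\begin{lemma}[\bf The phase]\label{lem:phase}
There are $r_1>0$ and a smooth function $\Phi$ of degree $-\sigma$ on
\[
\Sigma:=\{(x,t)\ne(0,0):\ t\le0,\ x\ge-2r_1\tau^\nu\}
\]
such that:
\begin{enumerate}
\item $\p_t\Phi=\beta(\p_x\Phi)^2$ and $\Re\Phi<0$ on $\Sigma$;
\item $\nu x+2\beta t\,\p_x\Phi\ne0$ on $\Sigma$;
\item for $0\le y\le2r_1$, the function $W_0:=\Phi(x,t)-\Phi(-x,t)$ satisfies
\[
c\,\tau^{-\mu}y\le\Re W_0\le|W_0|\le C\tau^{-\mu}y .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The condition $\mu<2\theta/\pi$ allows us to choose
\begin{equation}\label{eq:alpha}
\frac\pi2-\theta<\alpha<\nu\pi .
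\end{equation}
Let $z$ and $F$ be given by \eqref{eq:ode} and \eqref{eq:F}, and set $\Phi:=-\tau^{-\mu}F(y)$ for $t<0$. The eikonal equation follows from \eqref{eq:F}.

\smallskip\noindent\textbf{Step 1. Extension to $t=0$:}
Put $\xi:=\tau^{-\nu'}z_1(y)=-2\beta\p_x\Phi$. Then $\tau^\nu z_2=x+\tau\xi$, and \eqref{eq:integral} and \eqref{eq:F} become
\[
\xi=e^{i\alpha/\nu}(x+\tau\xi)^{-\nu'/\nu},\qquad \Phi=\frac{\xi\,(\tau\xi+2\nu x)}{4\mu\beta},
\]
with the principal branch of the power. For $x>0$ and $\tau\to0$, Lemma \ref{lem:ode} gives $\tau\xi=\tau^\nu z_1\to0$, so $\xi\to e^{i\alpha/\nu}x^{-\nu'/\nu}$. By the implicit function theorem, $\xi$ and $\Phi$ extend smoothly to $\{t=0,\ x>0\}$, and
\begin{equation}\label{eq:Phi0}
\Phi(x,0)=\frac{\nu\,e^{i(\theta+\alpha/\nu)}}{2\mu\cos\theta}\,x^{-\sigma}.
\end{equation}
The expression in (2) equals $\tau^\nu z(y)$ for $t<0$ and $\nu x$ for $t=0$. This proves (2).

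\smallskip\noindent\textbf{Step 2. Sign of $\Re\Phi$:}
By \eqref{eq:alpha}, $\pi-2\theta<2\alpha<\alpha/\nu<\pi$. Thus \eqref{eq:Phi0} has negative real part.

Next, $X>0$ on $[0,\infty)$. Indeed, $X(0)>0$ and $X'=-\mu$ at any zero of $X$. After a zero, $X$ would remain negative, contradicting $z_1\to0$. For $r\ge0$, consider
\[
\alpha_3:=\alpha_1+\arg(z+\nu r)\in(0,2\pi),
\]
which is an argument of $z^2-\nu^2r^2$. This number has imaginary part $2XY>0$, so $\alpha_3<\pi$. On the other hand, $\alpha_1\ge\alpha_2$, $\nu<\frac12$ and \eqref{eq:integral} give
\[
\alpha_3\ge\alpha_1+\alpha_2\ge2\alpha>\pi-2\theta .
\]
Hence $-F$ has argument $\theta+\alpha_3\in(\pi-\theta,\pi+\theta)$, so $\Re F>0$ on $[0,\infty)$. The same holds on $[-2r_1,0]$ for small $r_1$. This proves (1).

\smallskip\noindent\textbf{Step 3. Comparison with the mirror image:}
We have $W_0=\tau^{-\mu}\bigl(F(-y)-F(y)\bigr)$, and \eqref{eq:alpha} gives
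\[
\Re F'(0)=\frac{\cos(\alpha+\theta)}{2\cos\theta}<0 .
\]
Decreasing $r_1$ if necessary, we obtain (3).
\end{proof}

\begin{lemma}[\bf The amplitude]\label{lem:amp}
There is a tame function $g$ on $\Sigma$, with $c\le|g|\le C$ and $|\p_xg|\le C/\varrho$, such that $U:=ge^\Phi$ satisfies $PU=V_0U$ with $V_0$ flat. The function $U$ is flat as well.
\end{lemma}

\begin{proof}
By the eikonal equation,
\[
P(ge^\Phi)=e^\Phi(\mathcal Lg-\beta\p_x^2g),\qquad \mathcal L:=\p_t-2\beta(\p_x\Phi)\p_x-\beta(\p_x^2\Phi) .
\]
The operator $\mathcal L$ lowers degrees by $2+\sigma$. In polar coordinates it therefore has the form
\[
\mathcal L=\varrho^{-2-\sigma}\bigl(b_1(s)\p_s+b_2(s)\varrho\p_\varrho+b_3(s)\bigr),
\]
with smooth coefficients on the compact interval of angles defining $\Sigma$. By Lemma \ref{lem:phase}(2), the vector fields $\p_t-2\beta(\p_x\Phi)\p_x$ and $\varrho\p_\varrho=x\p_x+\nu^{-1}t\p_t$ are linearly independent over $\C$. Hence $b_1$ never vanishes.

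For $g_j$ of degree $j\sigma$, the transport equations
\[
\mathcal Lg_0=0,\qquad \mathcal Lg_j=\beta\p_x^2g_{j-1}\quad(j\ge1)
\]
are thus regular linear ordinary differential equations in $s$. We solve them successively, with $g_0$ nowhere zero. Take a cut-off $\chi$ equal to $1$ near $0$, and form the Borel sum
\[
g:=g_0+\sum_{j\ge1}\chi(\varrho/\epsilon_j)\,g_j .
\]
If $\epsilon_j\to0$ fast enough, then $|g-g_0|\le|g_0|/2$. Moreover, for each $J$, the remainder $g-\sum_{j\le J}g_j$ is $O(\varrho^{(J+1)\sigma})$, together with all its derivatives under $\p_s$ and $\varrho\p_\varrho$. It follows that $\mathcal Lg-\beta\p_x^2g=O(\varrho^{J\sigma-2})$ in the same sense. As $J$ is arbitrary, $V_0:=(\mathcal Lg-\beta\p_x^2g)/g$ is flat.

Finally, homogeneity and Lemma \ref{lem:phase}(1) give $\Re\Phi\le-c\varrho^{-\sigma}$. Hence $U$ is flat.
\end{proof}

\section{Cut-off arguments and proofs of main results}\label{sec:proofs}

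\subsection{Uniqueness above the critical exponent}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
\noindent\textbf{Step 1. Reduction:}
In addition to \eqref{eq:norm}, we arrange $G=I$ by a linear change of $x$. We then restrict to a small cylinder at the origin and dilate it parabolically to $Q$. If this cylinder and $\varepsilon$ are small enough, $A$ satisfies the hypotheses of Proposition \ref{prop:carleman}, and \eqref{eq:ineq} holds with $M\le1$. These changes affect only the constants in \eqref{eq:main}.

As $A$ is Lipschitz in $x$, we may write the principal part in divergence form at the price of a bounded first-order term. Since $A$ is symmetric and $\Re A\ge\frac a2I$, Caccioppoli's inequality gives
\begin{equation}\label{eq:cacc}
\sup_{-1/2\le t\le0}\|u(\cdot,t)\|_{L^2(B_{3/4})}+\|\nabla u\|_{L^2(B_{3/4}\times(-1/2,0))}\le\frac N2,\qquad N:=C\|u\|_{L^2(Q)} .
\end{equation}

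\smallskip\noindent\textbf{Step 2. Choice of parameters:}
Let $s\in(0,\frac12]$ be small and put $\zeta:=\tau/s$. In \eqref{eq:param} we take
\[
\delta:=s(2r)^{1/\nu},\qquad K:=\frac{s^{\mu-1}}{4R^2}.
\]
Then
\[
\ell=\frac{\zeta^\nu}{2R},\qquad k=\frac{\zeta^{-\mu}}{4R^2s},\qquad \varphi=\frac{\psi(x,\zeta)}s,\quad\text{where }\ \psi(x,\zeta):=\frac{\zeta^{-\mu}}{4R^2}f\Bigl(\frac{2Rx}{\zeta^\nu}\Bigr).
\]
For $\zeta\le1$ and small $s$, we have $\ell\le1$ and $k\ge k_0$. At $t=0$ we have $R\ell=r$, $k\le Cr^{-\sigma}/s$ and $\lambda=Rk/r$. Since $f$ is bounded above, any $w$ with $|w|\le|u|$ satisfies
\begin{equation}\label{eq:B}
\mathcal B(w)\le Ce^{Cr^{-\sigma}/s}\mathcal E^2,\qquad \mathcal E:=\|u(\cdot,0)\|_{L^2(B_r)} .
\end{equation}

If $\zeta\le1$ and $|x|\ge\frac12$, then $|y|\ge R$ and $\psi\le0$. If $\frac12\le\zeta\le1$, then $\psi\le C_1$ for a constant $C_1>0$. On the other hand, $\psi(0,\zeta)\to\infty$ as $\zeta\to0$, because $f(0)>0$. We can therefore fix $\zeta_0\in(0,\frac14]$, and then $\rho\in(0,\frac14]$, such that
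\begin{equation}\label{eq:slab}
\psi\ge C_1+2\quad\text{on }B_{2\rho}\times[\zeta_0,2\zeta_0],\qquad (2\rho)^{1/\nu}\le\zeta_0 .
\end{equation}
These choices do not depend on $r$ or $s$. For $r\le\rho$, the interval $I_s:=\{t:\zeta_0\le\zeta\le2\zeta_0\}$ lies in $[-s,0]$ and has length $s\zeta_0$.

\smallskip\noindent\textbf{Step 3. Application of the Carleman estimate:}
Set $w:=\chi_1(x)\chi_2(\zeta)u$, with smooth cut-offs taking values in $[0,1]$. Here $\chi_1\in C_c^\infty(B_{3/4})$ equals $1$ on $B_{1/2}$, while $\chi_2=1$ for $\zeta\le\frac12$ and $\chi_2=0$ for $\zeta\ge1$. Then
\[
|P_Aw|\le|w|+|\nabla w|+Cs^{-1}\mathbf 1_{\mathcal O}\bigl(|u|+|\nabla u|\bigr),
\]
where $\mathcal O\subset B_{3/4}\times(-s,0)$ is a set on which $\psi\le C_1$. Since $\tau^{-1}\ge s^{-1}$ and $\Lambda\ge1$ on $\operatorname{supp}w$, the first two terms are absorbed by $\mathcal I(w)$ for small $s$. Proposition \ref{prop:carleman}, \eqref{eq:cacc} and \eqref{eq:B} give
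\[
\mathcal I(w)\le Cs^{-2}e^{2C_1/s}N^2+Ce^{Cr^{-\sigma}/s}\mathcal E^2 .
\]
By \eqref{eq:slab}, $\mathcal I(w)\ge s^{-1}e^{2(C_1+2)/s}\int_{I_s}\int_{B_{2\rho}}|u|^2$. Hence there is $t_1\in I_s$ with
\begin{equation}\label{eq:t1}
\|u(\cdot,t_1)\|_{L^2(B_{2\rho})}^2\le Ce^{-3/s}N^2+Ce^{Cr^{-\sigma}/s}\mathcal E^2 .
\end{equation}

\smallskip\noindent\textbf{Step 4. Return to $t=0$:}
For $\varkappa\ge1$, let
\[
\mathcal H(t):=\int e^{-2\varkappa\operatorname{dist}(x,B_\rho)}|\chi_1u|^2\,dx .
\]
On $\operatorname{supp}\nabla\chi_1$ the distance to $B_\rho$ is at least $\rho$. Integration by parts and Young's inequality therefore give
\[
\mathcal H'\le C_2\varkappa^2\mathcal H+Ce^{-2\varkappa\rho}\int_{B_{3/4}}\bigl(|u|^2+|\nabla u|^2\bigr)\,dx .
\]
By Gronwall's inequality on $[t_1,0]$ and \eqref{eq:cacc},
\[
\|u(\cdot,0)\|_{L^2(B_\rho)}^2\le e^{C_2\varkappa^2s}\Bigl(\|u(\cdot,t_1)\|^2_{L^2(B_{2\rho})}+Ce^{-2\varkappa\rho}N^2\Bigr).
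\]
Take $\varkappa=\varkappa_0/s$, where $\varkappa_0>0$ is fixed with $C_2\varkappa_0^2\le\min(1,\varkappa_0\rho)$. Together with \eqref{eq:t1}, this yields
\[
\|u(\cdot,0)\|_{L^2(B_\rho)}^2\le Ce^{-c_3/s}N^2+Ce^{C_3r^{-\sigma}/s}\mathcal E^2
\]
for $0<s\le s_0$, with $s_0$ independent of $r$. By \eqref{eq:cacc}, it holds for all $s>0$ after enlarging $C$.

If $\mathcal E=0$, we let $s\to0$. Otherwise $0<\mathcal E\le N/2$, and we choose $s$ to make the two terms equal. We find
\[
\|u(\cdot,0)\|_{L^2(B_\rho)}\le CN\Bigl(\frac{\mathcal E}N\Bigr)^{c_3/(c_3+C_3r^{-\sigma})}\le CN\Bigl(\frac{\mathcal E}N\Bigr)^{cr^\sigma},
\]
which is \eqref{eq:main}.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:ucp}]
Let $\mathcal Z$ be the largest open subset of $\Omega$ on which $u(\cdot,0)=0$ almost everywhere. After a translation and a dilation, apply Theorem \ref{thm:main} at $x_0$ with an exponent between $\sigma_*(\beta(x_0))$ and $\sigma$. Letting $r\to0$ along the sequence in \eqref{eq:flat} gives $x_0\in\mathcal Z$.

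Let $x_1\in\Omega\cap\overline{\mathcal Z}$. Theorem \ref{thm:main}, with $\beta G=A(x_1,0)$ and any admissible exponent, applies at all centres close to $x_1$, with the same radius $\rho$. Choosing a centre in $\mathcal Z$ close enough to $x_1$ shows that $x_1\in\mathcal Z$. As $\Omega$ is connected, $\mathcal Z=\Omega$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:llg}]
Let $x_1$ be a point with $\mathbf m(x_1,0)=\widetilde{\mathbf m}(x_1,0)$. After rotating the solutions and the field, we may assume that this value is the north pole. Near $(x_1,0)$ both solutions then lie in the chart $w=(\mathbf m_1+i\mathbf m_2)/(1+\mathbf m_3)$. In this chart the equation is
\[
\p_tw=(a+ib)\Bigl(\Delta w-\frac{2\bar w}{1+|w|^2}\nabla w\cdot\nabla w\Bigr)+\Gamma(w)\cdot\mathbf B,
\]
with $\Gamma:\C\to\C^3$ smooth; see \cite[Appendix A and Section 5.2]{JT}. Thus $w-\widetilde w$ satisfies \eqref{eq:ineq} near $(x_1,0)$ with $A=(a+ib)I$, and $|w-\widetilde w|$ is comparable to $|\mathbf m-\widetilde{\mathbf m}|$ there.

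By continuity, this applies at $x_0$ and at every point of $\Omega\cap\overline{\mathcal Z}$, with $\mathcal Z$ defined as before. The argument for Corollary \ref{cor:ucp} now gives $\mathcal Z=\Omega$.
\end{proof}

\subsection{Non-uniqueness below the critical exponent}

\begin{proof}[\bf Proof of Theorem \ref{thm:example}]
We use the notation of Section \ref{sec:wkb}.

\smallskip\noindent\textbf{Step 1. Gluing:}
Choose a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,r_1]$ and $\chi=0$ on $[3r_1/2,\infty)$. For $x\ge0$, define
\[
u(x,t):=U(x,t)+\chi(y)U(-x,t),
\]
where the second term is zero for $t=0$. Extend $u$ evenly in $x$. For $|y|\le r_1$ it equals $U(x,t)+U(-x,t)$, so $u$ is smooth on the punctured half-plane. It is flat by Lemma \ref{lem:amp}.

For $0\le y\le2r_1$ we have $U(-x,t)=e^{-W}U(x,t)$, where
\[
W:=W_0+\int_{-x}^x\frac{\p_xg}{g}(x',t)\,dx' .
\]
In this region $\varrho$ is comparable to $\tau^\nu$, so the integral is $O(y)$. By Lemma \ref{lem:phase}(3), there is $\varrho_0>0$ such that
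\begin{equation}\label{eq:W}
c\,\tau^{-\mu}y\le\Re W\le|W|\le C\tau^{-\mu}y\qquad\text{for }\varrho<\varrho_0 .
\end{equation}
If $|W|\le1$, then $\Re e^{-W}>0$. If $|W|\ge1$, then \eqref{eq:W} gives $|e^{-W}|\le e^{-c/C}$. In both cases $|1+\chi e^{-W}|$ is bounded below by a positive constant. Hence $u=U(1+\chi e^{-W})$ has no zero for $0<\varrho<\varrho_0$.

\smallskip\noindent\textbf{Step 2. The potential:}
For $x\ge0$ and $0<\varrho<\varrho_0$,
\[
\frac{Pu}{u}=\frac{V_0(x,t)+\chi e^{-W}V_0(-x,t)+U^{-1}[P,\chi(y)]\bigl(e^{-W}U\bigr)}{1+\chi e^{-W}} .
\]
Since $W$ is tame and $\Re W\ge0$, both $\chi e^{-W}$ and $(1+\chi e^{-W})^{-1}$ are tame. The first two terms in the numerator are thus flat. The third is $e^{-W}$ times a tame function supported in $r_1\le y\le3r_1/2$. There $|e^{-W}|\le\exp(-c\varrho^{-\sigma})$ by \eqref{eq:W}, so this term is flat too.

By evenness, $Pu/u$ is flat on the whole punctured half-neighbourhood. Both $u$ and $Pu/u$ therefore extend smoothly to the origin within $\{t\le0\}$, with all derivatives equal to zero there. On $t=0$ we have $u=U(|x|,0)$, so \eqref{eq:rate} follows from \eqref{eq:Phi0}.

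\smallskip\noindent\textbf{Step 3. Extension to $\R^2$:}
The set $\{t\le0,\ 0<\varrho<\varrho_0\}$ is simply connected, so $u=e^\Psi$ there with $\Psi$ smooth. Take a cut-off $\chi_0$ equal to $1$ near the origin and supported in $\{\varrho<\varrho_0\}$. We replace $u$ by $e^{\chi_0\Psi}$, extended by $1$. This leaves $u$ unchanged near the origin and creates no zeros.

Now $V:=Pu/u$ is smooth and compactly supported in $\{t\le0\}$. Extend it to a function in $C_c^\infty(\R^2)$, and continue $u$ to $t>0$ by solving $P(u-1)=V(u-1)+V$ with initial datum $u(\cdot,0)-1\in C_c^\infty(\R)$. This solution is smooth up to $t=0$. The equation shows that the time derivatives from the two sides agree, so $u\in C^\infty(\R^2)$.
\end{proof}

\appendix

\section{Derivation of identity \eqref{eq:Eprime}}\label{app}

Put $D:=|z|^2$ and $J:=\mu-2\gamma rX/D$. By \eqref{eq:XY},
\[
E=\frac XY-\cot\alpha+\frac{\mu r}Y-\frac{\gamma r^2}{D}\cdot\frac XY,
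\]
and
\[
\Bigl(\frac XY\Bigr)'=-\frac JY,\qquad \Bigl(\frac rY\Bigr)'=\frac1Y\Bigl(1+\frac{\gamma r^2}D\Bigr),\qquad D'=-2\mu X+\frac{2\gamma r(X^2-Y^2)}D .
\]
Differentiating $E$ gives
\[
YE'=\Bigl(-J+\mu-\frac{2\gamma rX}D\Bigr)+\frac{\gamma r^2}D\Bigl(\mu+J+\frac{XD'}D\Bigr).
\]
The first bracket is zero. For the second, we compute
\[
\frac{XD'}D=-\frac{2\mu X^2}D+(\mu-J)\frac{X^2-Y^2}D=-\mu-J\,\frac{X^2-Y^2}D .
\]
The second bracket is therefore $2JY^2/D$, and $E'=2\gamma r^2YJ/D^2$. Finally, $\nu'^2-\nu^2=\mu$ and $\nu+\nu'=1$ give
\[
\nu'^2|z-\nu r|^2-\nu^2|z+\nu'r|^2=\mu D-2\gamma rX=JD ,
\]
which proves \eqref{eq:Eprime}.

\begin{thebibliography}{99}

\bibitem{AV} G. Alessandrini and S. Vessella. Remark on the strong unique continuation property for parabolic operators. \emph{Proc. Amer. Math. Soc.}, 132:499--501, 2004.

\bibitem{Al} S. Alinhac. Non-unicit\'e pour des op\'erateurs diff\'erentiels \`a caract\'eristiques complexes simples. \emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 13:385--393, 1980.

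\bibitem{AK} I. S. Aranson and L. Kramer. The world of the complex Ginzburg--Landau equation. \emph{Rev. Modern Phys.}, 74:99--143, 2002.

\bibitem{ABG} V. Arya, A. Banerjee, and N. Garofalo. Sharp order of vanishing for parabolic equations, nodal set estimates and Landis type results. arXiv:2405.13253, 2024.

\bibitem{Chen} X.-Y. Chen. A strong unique continuation theorem for parabolic equations. \emph{Math. Ann.}, 311:603--630, 1998.

\bibitem{CGT} F. Colombini, C. Grammatico, and D. Tataru. Strong uniqueness for second order elliptic operators with Gevrey coefficients. \emph{Math. Res. Lett.}, 13:15--27, 2006.

\bibitem{DLZ} Y. Duan, B. Liu, and C. Zhang. A logarithmic convexity approach to quantitative unique continuation for the complex Ginzburg--Landau operator. arXiv:2607.04715, 2026.

\bibitem{EF} L. Escauriaza and F. J. Fern\'andez. Unique continuation for parabolic operators. \emph{Ark. Mat.}, 41:35--60, 2003.

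\bibitem{EFV} L. Escauriaza, F. J. Fern\'andez, and S. Vessella. Doubling properties of caloric functions. \emph{Appl. Anal.}, 85:205--223, 2006.

\bibitem{EKPV} L. Escauriaza, C. E. Kenig, G. Ponce, and L. Vega. Hardy's uncertainty principle, convexity and Schr\"odinger evolutions. \emph{J. Eur. Math. Soc.}, 10:883--907, 2008.

\bibitem{Fer} F. J. Fern\'andez. Unique continuation for parabolic operators. II. \emph{Comm. Partial Differential Equations}, 28:1597--1604, 2003.

\bibitem{Fin} P. Finsler. \"Uber das Vorkommen definiter und semidefiniter Formen in Scharen quadratischer Formen. \emph{Comment. Math. Helv.}, 9:188--192, 1937.

\bibitem{Fu} X. Fu. Null controllability for the parabolic equation with a complex principal part. \emph{J. Funct. Anal.}, 257:1333--1354, 2009.

\bibitem{Ho75} L. H\"ormander. Non-uniqueness for the Cauchy problem. In \emph{Fourier Integral Operators and Partial Differential Equations}, Lecture Notes in Math. 459, pages 36--72. Springer, 1975.

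\bibitem{Ho} L. H\"ormander. \emph{The Analysis of Linear Partial Differential Operators I, III}. Springer, 1983, 1985.

\bibitem{IK} M. Ignatova and I. Kukavica. Unique continuation and complexity of solutions to parabolic partial differential equations with Gevrey coefficients. \emph{Adv. Differential Equations}, 15:953--975, 2010.

\bibitem{JT} C. Jiao and H. M. Tai. Local exact controllability of Landau--Lifshitz--Gilbert equation. arXiv:2606.18980, 2026.

\bibitem{KT} H. Koch and D. Tataru. Carleman estimates and unique continuation for second order parabolic equations with nonsmooth coefficients. \emph{Comm. Partial Differential Equations}, 34:305--366, 2009.

\bibitem{LO} E. M. Landis and O. A. Oleinik. Generalized analyticity and some related properties of solutions of elliptic and parabolic equations. \emph{Russian Math. Surveys}, 29:195--212, 1974.

\bibitem{Ler} N. Lerner. R\'esultats d'unicit\'e forte pour des op\'erateurs elliptiques \`a coefficients Gevrey. \emph{Comm. Partial Differential Equations}, 6:1163--1177, 1981.

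\bibitem{Lin} F.-H. Lin. A uniqueness theorem for parabolic equations. \emph{Comm. Pure Appl. Math.}, 43:127--136, 1990.

\bibitem{Poon} C.-C. Poon. Unique continuation for parabolic equations. \emph{Comm. Partial Differential Equations}, 21:521--539, 1996.

\bibitem{RZ} L. Rosier and B.-Y. Zhang. Null controllability of the complex Ginzburg--Landau equation. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 26:649--673, 2009.

\end{thebibliography}

\end{document}
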